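\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Lattice points in short arcs]{Lattice points in short arcs of a typical circle and the optimal scale of equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $4r(n)$ be the number of lattice points on the circle $u^2+v^2=n$, and write $r=r(n)$. K\'atai and K\"ornyei, and Erd\H{o}s and Hall, showed that for almost all sums of two squares $n$ these points are equidistributed in all arcs of angle at least $r^{-0.651}$. We find the exact scale at which equidistribution stops. It holds in all arcs of angle at least $\xi(\log r)/r$ whenever $\xi\to\infty$, and it fails when $\xi$ is bounded. In particular, the largest angular gap has order $(\log r)/r$. We also determine the exponent of the largest error among arcs of angle $r^{-\gamma}$, for every $0\le\gamma\le1$. It has phase transitions at $\gamma=(\log\pi-1)/\log2$ and $\gamma=1/\log 2-1$, and from the second one onwards it agrees with the exponent for independent random points. Finally, we show that the most crowded arc of the mean spacing length contains $(1+o(1))\log r/\log\log r$ points.
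\end{abstract}

\subjclass[2020]{Primary 11P21; Secondary 11K38, 11K65.}

\maketitle

\section{Introduction}

How evenly the lattice points on a circle are spread around it is an old question in number theory. Let $\mc S$ be the set of positive integers that are sums of two squares, and put $\mc S(x)=\mc S\cap[1,x]$. Landau \cite{La} proved that $|\mc S(x)|\asymp x/\sqrt{\log x}$. We say that a property holds for \emph{almost all} $n\in\mc S$ if it fails for $o(|\mc S(x)|)$ elements of $\mc S(x)$.

The lattice is invariant under rotation by $\pi/2$, so we attach to a non-zero Gaussian integer $z$ the angle $\vartheta(z):=\frac2\pi\arg z$, viewed in $\T:=\mathbb R/\mathbb Z$. For $n\in\mc S$ we define
$$\mc P(n):=\{\vartheta(z): z\in\mathbb Z[i],\ |z|^2=n\},\qquad r=r(n):=|\mc P(n)|.$$
It is well known (see for example \cite{KL}) that for almost all $n\in\mc S$,
\begin{equation}\label{normal}
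r(n)=(\log n)^{\frac12\log 2+o(1)}.
\end{equation}
By an \emph{arc} we mean a set $[\alpha,\alpha+\ell)\subset\T$ with $0<\ell\le1$. Let $Z(n;I)$ be the number of points of $\mc P(n)$ in the arc $I$. The discrepancy at scale $\ell$ is
$$D(n;\ell):=\sup_{|I|\le\ell}\big|Z(n;I)-r(n)|I|\big|.$$

K\'atai and K\"ornyei \cite{KK}, and independently Erd\H{o}s and Hall \cite{EH}, proved that
\begin{equation}\label{KKEH}
D(n;1)\le r^{\log(4/\pi)/\log2+o(1)}=r^{0.3485\ldots+o(1)}
\end{equation}
for almost all $n\in\mc S$. Consequently, every arc of length at least $r^{-0.651}$ receives its fair share of the points. At the scale $1/r$ of the mean spacing, Kurlberg and Lester \cite{KL} showed that the spacings are Poissonian for almost all $n\in\mc S$. This describes a typical short arc, but it leaves open how short the arcs may be if \emph{all} of them are to receive their fair share. Our first two results answer this question.

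\begin{thm}\label{EQUI}
Fix $0<\e\le1/2$, and let $\xi(n)\to\infty$ arbitrarily slowly. Then, for almost all $n\in\mc S$, every arc $I$ satisfies
\begin{equation}\label{equi}
\big|Z(n;I)-r|I|\big|\le\xi(n)(\log r)\left(1+\frac{r|I|}{\log r}\right)^{\frac12+\e}.
\end{equation}
In particular, for almost all $n\in\mc S$ we have $Z(n;I)\sim r|I|$, uniformly over all arcs with $|I|\ge\xi(n)(\log r)/r$.
\end{thm}

Let $G(n)$ be the largest gap between consecutive points of $\mc P(n)$. Bounds for this quantity were given by Erd\H{o}s and Hall \cite{EH}. We determine its order of magnitude.

\begin{thm}\label{GAP}
For almost all $n\in\mc S$ we have
$$\frac1{10}\,\frac{\log r}{r}\le G(n)\le(1+o(1))\frac{\log r}{r}.$$
\end{thm}

It follows that in the last assertion of Theorem \ref{EQUI} one cannot replace $\xi(n)$ by any constant $C$. Indeed, take an arc of length $C(\log r)/r$ next to the largest gap. Extending it across the gap multiplies its length by at least $1+1/(10C)$ and adds at most one point. For independent uniform points the largest gap is asymptotic to $(\log r)/r$. We expect the same for $G(n)$, but we do not prove that the constant in the upper bound is attained.

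Kurlberg and Lester point out that the global bound \eqref{KKEH} is smaller than the discrepancy of independent random points, although the local statistics are those of independent points. Our next result shows how one behaviour turns into the other. For $q>0$ and $0\le\gamma\le1$, put
$$\Lambda(q):=\log\int_\T|2\cos2\pi\theta|^q\,d\theta=\log\frac{\Gamma(q+1)}{\Gamma(q/2+1)^2},$$
and
\begin{equation}\label{Phi}
\Phi(\gamma):=\min_{1\le q\le2}\left(\frac{\Lambda(q)}{q\log2}-\Big(1-\frac1q\Big)\gamma\right).
\end{equation}

\begin{thm}\label{SCALES}
For almost all $n\in\mc S$ we have, uniformly for $0\le\gamma\le1$,
$$D(n;r^{-\gamma})=r^{\Phi(\gamma)+o(1)}.$$
\end{thm}

There are three regimes, separated by
$$\gamma_1:=\frac{\log\pi-1}{\log2}=0.2088\ldots\qquad\text{and}\qquad\gamma_2:=\frac1{\log2}-1=0.4426\ldots.$$
For $\gamma\le\gamma_1$, the exponent $\Phi(\gamma)$ is constant and equal to the one in \eqref{KKEH}. For $\gamma_1<\gamma<\gamma_2$, the minimum in \eqref{Phi} is attained in the interior of $[1,2]$. For $\gamma\ge\gamma_2$ we have $\Phi(\gamma)=(1-\gamma)/2$, which is the exponent for independent points. In the first two regimes $\Phi(\gamma)$ is strictly smaller than $(1-\gamma)/2$.

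At the scale of the mean spacing we obtain an asymptotic formula.

\begin{thm}\label{CLUSTER}
Fix $\lambda>0$. For almost all $n\in\mc S$ we have
$$\max_{|I|=\lambda/r}Z(n;I)=(1+o(1))\frac{\log r}{\log\log r}.$$
\end{thm}

The next section describes the ingredients of the proofs and where they come from.

\section{Detailed statement of results}

A prime $p\equiv1\bmod4$ has $\mc P(p)=\{\pm\theta_p\}$ for a unique $\theta_p\in(0,1/2)$. If $a\in\mc S$, and $p_1,\dots,p_N$ are distinct such primes not dividing $a$, then unique factorization in $\mathbb Z[i]$ gives
\begin{equation}\label{structure}
\mc P(ap_1\cdots p_N)=\{\beta\pm\theta_{p_1}\pm\cdots\pm\theta_{p_N}:\beta\in\mc P(a)\}.
\end{equation}
As in \cite{KL}, we model the angles $\theta_{p_j}$ by independent random variables. The small primes cannot be treated as random to the precision that we need. Neither can they be ignored, since they contribute a power of $\log r$ to $r$. We therefore keep them in a deterministic set.

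Call a non-empty set $B\subset\T$ \emph{$N$-admissible} if its distinct points are at distance at least $N^{-7}$ from each other. Then $b:=|B|\le N^7$. Let $\theta=(\theta_1,\dots,\theta_N)$ be uniform on $\T^N$. The \emph{random model} consists of the $r:=b2^N$ points
\begin{equation}\label{model}
\beta+v\cdot\theta\qquad(\beta\in B,\ v\in\{\pm1\}^N).
\end{equation}
Note that $\log r=N\log2+O(\log N)$. We write $Z(I)$, $D(\ell)$ and $G$ for the analogues of $Z(n;I)$, $D(n;\ell)$ and $G(n)$. Throughout, $N$ is large and all estimates are uniform in the admissible set $B$. The phrase \emph{with high probability} means with probability $1-o(1)$ as $N\to\infty$.

The arithmetic part of our argument is the following coupling.

\begin{pro}\label{COUPLING}
After removing $o(|\mc S(x)|)$ elements, one can partition $\mc S(x)$ into classes with the following property. To each class there correspond an integer $N=(\frac12+o(1))\log\log x$ and an $N$-admissible set $B$, such that $r(n)=b2^N$ throughout the class. Moreover, a uniformly chosen element $n$ of the class can be coupled with $\theta$ so that $\mc P(n)$ is obtained by moving each point of \eqref{model} by at most $r^{-2}$.
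\end{pro}

It then remains to study the model. Each new variable $\theta_j$ replaces the current configuration by two randomly placed copies of it. Erd\H{o}s and R\'enyi \cite{ER} observed, in finite groups, that such a step squares the uncovered proportion on average. The same is true of exponential moments. Potential functions of this kind have been used for linear codes by Guruswami, H{\aa}stad, Sudan and Zuckerman \cite{GHSZ}, and for hashing by Jaber, Kumar and Zuckerman \cite{JKZ}. Here they lead to the following estimate.

\begin{pro}\label{MEQUI}
Fix $0<\e\le1/2$ and let $\xi\ge1$. With probability $1-O_\e(1/\xi)$, every arc $I$ satisfies
$$\big|Z(I)-r|I|\big|\le\xi(\log r)\left(1+\frac{r|I|}{\log r}\right)^{\frac12+\e}.$$
\end{pro}

For long arcs this is not sharp, because the mean square of the Fourier coefficients is then dominated by events that are too rare to occur. The mechanism resembles the freezing in Derrida's random energy model \cite{De}. To find the true exponent, we use exponential moments on short blocks of variables to bound the supremum of the error in terms of $L^1$ norms. These are then estimated by fractional moments of the Fourier coefficients. For the lower bound we count large Fourier coefficients.

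\begin{pro}\label{MSCALES}
Fix $0\le\gamma\le1$ and $\e>0$. With high probability,
$$r^{\Phi(\gamma)-\e}\le D(r^{-\gamma})\le r^{\Phi(\gamma)+\e}.$$
\end{pro}

To produce empty arcs, we need the Poisson approximation $e^{-\mu}$ for the probability of missing a set that is hit $\mu$ times on average, with $\mu$ of order $N$. For subset sums of $N$ random elements of a cyclic group, Erd\H{o}s and Hall \cite{EH78} treated $\mu\le c\log N$. For groups of prime order, Ma and Tang \cite{MT} reached $\mu\le N^{1/2-\e}$. The difficulty lies in the linearly dependent tuples of vectors $v$. We avoid counting them by running inclusion--exclusion over independent tuples only, an idea used by Schmidt \cite{Sc} for random lattices. The resulting error is controlled by a theorem of Odlyzko \cite{Od}.

\begin{pro}\label{MGAP}
Fix $0<\e\le1/2$. With high probability,
$$0.101\log r\le rG\le(1+\e)\log r+1.$$
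\end{pro}

A given arc is as crowded as Theorem \ref{CLUSTER} requires only with probability $r^{-1+o(1)}$, which is much smaller than the error in Odlyzko's theorem. To reach this level we prove a stronger bound for the probability that a random subspace contains \emph{many} vectors of $\{\pm1\}^N$ besides its generators.

\begin{pro}\label{MCLUSTER}
Fix $\lambda>0$ and $0<\e<1$. With high probability,
$$\left\lfloor(1-\e)\frac{\log r}{\log\log r}\right\rfloor\le\max_{|I|=\lambda/r}Z(I)\le(1+\e)\frac{\log r}{\log\log r}.$$
\end{pro}

\section{Exponential moments: Proof of Proposition \ref{MEQUI}}

If $F$ is a bounded measurable function on $\T$ and $\phi$ is uniform on $\T$, then
\begin{equation}\label{square}
\E\int_\T F(\alpha-\phi)F(\alpha+\phi)\,d\alpha=\E\int_\T F(\alpha)F(\alpha+2\phi)\,d\alpha=\left(\int_\T F\right)^2.
\end{equation}
Given a function $g$ on $\T$ and a uniform element $\phi$ of $\T^m$, we write
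$$g^{[m]}(\alpha):=\sum_{v\in\{\pm1\}^m}g(\alpha-v\cdot\phi).$$

\begin{lem}\label{DOUBLE}
For every bounded measurable $g:\T\to\mathbb R$ we have
$$\E\log\int_\T\exp\big(g^{[m]}\big)\le2^m\log\int_\T\exp(g).$$
\end{lem}

\begin{proof}
Condition on $\phi_1,\dots,\phi_{m-1}$ and take $F=\exp(g^{[m-1]})$ in \eqref{square}. By Jensen's inequality, the conditional expectation of $\log\int\exp(g^{[m]})$ is at most $2\log\int F$. The lemma follows by induction.
\end{proof}

Given a length $\ell$, let $Z_j(\alpha)$ be the number of points $\beta\pm\theta_1\pm\cdots\pm\theta_j$, with $\beta\in B$, that lie in $[\alpha,\alpha+\ell)$. Then $\int Z_j=b2^j\ell$, and $Z_{j+m}=Z_j^{[m]}$ with $\phi=(\theta_{j+1},\dots,\theta_{j+m})$. For real $s$ we put
$$\Psi(s,\ell):=\log\int_\T\exp\big(s(Z_N(\alpha)-r\ell)\big)\,d\alpha.$$
This is non-negative by Jensen's inequality. Lemma \ref{DOUBLE} and the inequality $\log y\le y-1$ give
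$$\E\Psi(s,\ell)\le2^N\int_\T\big(e^{sZ_0}-1-sZ_0\big).$$
Hence, if $Z_0\le h$ everywhere, then
\begin{equation}\label{Psi}
\E\Psi(s,\ell)\le\begin{cases}s^2hr\ell&\text{if }|s|\le1/h,\\ e^sr\ell&\text{if }h=1\text{ and }s>0.\end{cases}
\end{equation}
We may take $h=1$ when $\ell\le N^{-7}$, and $h=N^7$ in all cases.

Now let $I$ be an arc of length $\ell\le1/2$, and let $s>0$. The arc $[\alpha,\alpha+\ell+1/r)$ contains $I$ for a set of $\alpha$ of measure $1/r$. Therefore
\begin{equation}\label{up}
Z(I)-r\ell\le1+\frac{\log r+\Psi(s,\ell+1/r)}{s}.
\end{equation}
If $\ell>1/r$, the arcs of length $\ell-1/r$ contained in $I$ give in the same way
\begin{equation}\label{down}
r\ell-Z(I)\le1+\frac{\log r+\Psi(-s,\ell-1/r)}{s}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{MEQUI}]
For each $j\ge0$ such that $\ell_j:=2^j(\log r)/r\le1/2$, let $D_j$ be the supremum of $|Z(I)-r\ell_j|$ over arcs of length $\ell_j$. Put $h_j=1$ if $2\ell_j\le N^{-7}$, and $h_j=N^7$ otherwise. In the second case $2^j\ge r^{1/2}$, so that $h_j\ll_\e2^{\e j/2}$ for all $j$. Taking $s=2^{-j/2}/h_j$ in \eqref{Psi}, \eqref{up} and \eqref{down}, we get
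$$\E D_j\ll h_j2^{j/2}\log r\ll_\e2^{(1+\e)j/2}\log r.$$
Thus the random variable
$$Y:=\frac1{\log r}\sum_j2^{-(1/2+\e)j}D_j$$
has expectation $O_\e(1)$.

Let $|I|\le1/2$, and put $w=r|I|/\log r$. The binary expansion of $\lfloor w\rfloor$ splits $I$ into arcs of distinct lengths $\ell_j$ with $2^j\le w$, and a remainder shorter than $\ell_0$. The remainder lies in an arc of length $\ell_0$, so its error is at most $\log r+D_0$. It follows that
$$\big|Z(I)-r|I|\big|\le\log r+D_0+\sum_{2^j\le w}D_j\le(1+2Y)(\log r)(1+w)^{1/2+\e}.$$
A longer arc can be cut into two halves, which at most doubles this bound. The result now follows from Markov's inequality applied to $Y$.
\end{proof}

\section{The discrepancy at power scales: Proof of Proposition \ref{MSCALES}}

The function $\Lambda$ is strictly convex, so $\rho(q):=q\Lambda'(q)-\Lambda(q)$ is strictly increasing. We have
$$\Lambda(1)=\log(4/\pi),\quad\Lambda'(1)=2\log2-1,\quad\Lambda(2)=\log2,\quad\Lambda'(2)=1/2,$$
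and hence $\rho(1)=\gamma_1\log2$ and $\rho(2)=\gamma_2\log2$. The derivative in $q$ of the expression in \eqref{Phi} has the sign of $\rho(q)-\gamma\log2$. This justifies the description of $\Phi$ given in the introduction. In particular $\Phi(\gamma)\ge\Phi(1)=0$.

Write $e(y):=e^{2\pi iy}$. The Fourier coefficients of the model are
$$S(k):=\widehat B(k)\prod_{i=1}^N2\cos(2\pi k\theta_i),\qquad\text{where }\ \widehat B(k):=\sum_{\beta\in B}e(k\beta).$$

\subsection{The upper bound}

\begin{lem}\label{SUP}
Fix $1<q\le2$. Uniformly for $0<\ell\le1$ we have
$$\E\sup_{|I|=\ell}|Z(I)-r\ell|\le r^{o(1)}\left(1+\ell^{1-1/q}e^{N\Lambda(q)/q}\right).$$
\end{lem}

\begin{proof}
Put $f_j:=Z_j-b2^j\ell$ and $M_j:=\sup|f_j|$. We have $\widehat{f_j}(0)=0$, and for $k\ne0$,
$$|\widehat{f_j}(k)|\le b\min(\ell,1/|k|)\prod_{i\le j}|2\cos2\pi k\theta_i|.$$
By Parseval's identity, $\|f_j\|_1\le\|\widehat{f_j}\|_{\ell^2}\le\|\widehat{f_j}\|_{\ell^q}$. The variables $k\theta_i$ are independent and uniform, and $\Lambda(q)>0$. Therefore, for all $j\le N$,
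\begin{equation}\label{L1}
\E\|f_j\|_1\le\Big(\E\sum_{k\ne0}|\widehat{f_j}(k)|^q\Big)^{1/q}\ll_qb\,\ell^{1-1/q}e^{N\Lambda(q)/q}.
\end{equation}

We now pass from $L^1$ to $L^\infty$. Condition on $\theta_1,\dots,\theta_j$, and put
$$M:=M_j+1,\qquad g(\alpha):=\sup_{|y|\le1/r}|f_j(\alpha+y)|.$$
Then $0\le g\le M$. The step function $f_j$ has total variation at most $2r$, so $\int g\le\|f_j\|_1+4$. Form $g^{[m]}$ using the next $m$ variables. Since $f_{j+m}=f_j^{[m]}$, we have $g^{[m]}(\alpha)\ge|f_{j+m}(\alpha_0)|$ whenever $\alpha$ is within $1/r$ of $\alpha_0$. Hence
$$\frac{M_{j+m}}{M}\le\log r+\log\int_\T\exp\big(g^{[m]}/M\big).$$
By Lemma \ref{DOUBLE} and the inequality $e^y\le1+2y$ on $[0,1]$, the last term has conditional expectation at most $2^{m+1}\int g/M$. We deduce that
$$\E M_{j+m}\le(\E M_j+1)\log r+2^{m+1}\big(\E\|f_j\|_1+4\big).$$
Starting from $M_0\le b$, we reach $M_N$ in at most $\lceil\sqrt N\rceil$ steps, each with $m\le\lceil\sqrt N\rceil$. The total loss is a factor $\exp(O(\sqrt N\log N))=r^{o(1)}$, and the lemma follows from \eqref{L1}.
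\end{proof}

Let $i_0=O(N)$ be the least integer with $2^{i_0}\ge r$. An arc of length at most $r^{-\gamma}$ splits into arcs of distinct lengths $2^{-i}r^{-\gamma}$ with $0\le i\le i_0$, and a remainder. The error of the remainder exceeds the largest error at length $2^{-i_0}r^{-\gamma}$ by at most $1$. Summing the bounds of Lemma \ref{SUP}, we obtain
$$\E D(r^{-\gamma})\le r^{o(1)}\left(1+r^{\Lambda(q)/(q\log2)-(1-1/q)\gamma}\right).$$
By continuity we may choose $q\in(1,2]$ so that the last exponent is at most $\Phi(\gamma)+\e/2$. Markov's inequality then gives the upper bound in Proposition \ref{MSCALES}.

\subsection{The lower bound}

\begin{lem}\label{LARGE}
Fix $1\le q\le2$ and $\delta>0$, and let $K\ge e^{(\rho(q)+2\delta)N}$ be an integer. With high probability, there are at least $Ke^{-(\rho(q)+\delta)N}/(8b)$ integers $k\in(K,2K]$ such that
$$|S(k)|\ge\tfrac12e^{(\Lambda'(q)-\delta)N}.$$
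\end{lem}

\begin{proof}
Cut $\T$ into $Q$ equal arcs. Let $g$ be the step function whose value on each arc is the infimum of $|2\cos2\pi y|$ there, and put $p:=g^q/\int g^q$. As $Q\to\infty$ we have $\int p\log g\to\Lambda'(q)$ and $\int p\log p\to\rho(q)$. Fix $Q$ so that both integrals are within $\delta/4$ of their limits. Let $A$ be the set of $y\in\T^N$ such that
$$\prod_ig(y_i)\ge e^{(\Lambda'(q)-\delta)N}\qquad\text{and}\qquad\prod_ip(y_i)\le e^{(\rho(q)+\delta/2)N}.$$
By the weak law of large numbers, $A$ has measure at least $1/2$ with respect to the density $\prod_ip(y_i)$. Its Lebesgue measure thus satisfies $|A|\ge e^{-(\rho(q)+\delta)N}$. Note also that $A$ is a union of products of our arcs.

Next, let $\mc K$ be the set of $k\in(K,2K]$ with $|\widehat B(k)|\ge1/2$. Expanding the square and summing the geometric series, we get
$$\sum_{K<k\le2K}|\widehat B(k)|^2\ge Kb-b^2N^7\ge Kb/2.$$
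Since $|\widehat B(k)|\le b$, it follows that $|\mc K|\ge K/(4b)$. Let $X$ be the number of $k\in\mc K$ with $k\theta\in A$. Every such $k$ has the required property, and
$$\E X=|\mc K||A|\ge\frac{Ke^{-(\rho(q)+\delta)N}}{4b}\ge\frac{e^{\delta N}}{4N^7}.$$

To bound $\E X^2$, let $k\le k'$ and write $k/k'=u/u'$ in lowest terms. The pair $(k\theta_i,k'\theta_i)$ has the law of $(u\phi,u'\phi)$ with $\phi$ uniform. Given $u'\phi$, the point $u\phi$ is uniform on a set of $u'$ equally spaced points. It therefore falls in any one of our arcs with probability at most $1/Q+1/u'$. By independence of the coordinates,
$$\PP(k\theta\in A,\ k'\theta\in A)\le(1+Q/u')^N|A|^2.$$
This is $(1+o(1))|A|^2$ when $u'\ge N^2$. Each integer belongs to at most $N^4$ pairs with $u'<N^2$. Hence
$$\E X^2\le(1+o(1))(\E X)^2+N^4\E X=(1+o(1))(\E X)^2,$$
and Chebyshev's inequality shows that $X\ge\frac12\E X$ with high probability.
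\end{proof}

By Parseval's identity, for every $\ell\le r^{-\gamma}$ we have
$$D(r^{-\gamma})^2\ge\int_\T(Z_N-r\ell)^2=\sum_{k\ne0}|S(k)|^2\frac{\sin^2\pi k\ell}{\pi^2k^2}.$$
If $k\ge r^\gamma$, the mean of $\sin^2\pi k\ell$ over $0<\ell\le r^{-\gamma}$ is at least $1/4$. Thus, for $K\ge r^\gamma$,
\begin{equation}\label{parseval}
D(r^{-\gamma})^2\gg\frac1{K^2}\sum_{K<k\le2K}|S(k)|^2.
\end{equation}

Put $\kappa:=\gamma\log2$. We choose $q=1$ if $\gamma\le\gamma_1$, and $q=2$ if $\gamma\ge\gamma_2$. Otherwise we let $q\in(1,2)$ be the solution of $\rho(q)=\kappa$. Put $\kappa':=\max(\kappa,\rho(q))$. In each of the three cases, the identity $\Lambda(q)=q\Lambda'(q)-\rho(q)$ gives
$$\Lambda'(q)-\frac{\rho(q)+\kappa'}2=\frac{\Lambda(q)}q-\Big(1-\frac1q\Big)\kappa=\Phi(\gamma)\log2.$$
Now take $K=\lceil e^{(\kappa'+2\delta)N}\rceil$, which exceeds $r^\gamma$. By Lemma \ref{LARGE} and \eqref{parseval}, with high probability we have
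$$\log D(r^{-\gamma})\ge\Big(\Lambda'(q)-\frac{\rho(q)+\kappa'}2-3\delta\Big)N=\big(\Phi(\gamma)\log2-3\delta\big)N.$$
The choice $\delta=\e/5$ completes the proof of Proposition \ref{MSCALES}.

\section{Empty arcs: Proof of Proposition \ref{MGAP}}

Let $V$ be the set of the $2^{N-1}$ vectors of $\{\pm1\}^N$ with first coordinate $1$. Choose $v_1,\dots,v_k$ independently and uniformly from $V$. We denote by $\varpi(k,d)$ the probability that they are linearly independent and that their real span contains at least $d$ other elements of $V$.

Odlyzko \cite{Od} proved the following. If $k\le N-10N/\log N$, the span of $k$ independent uniform vectors $v_i\in\{\pm1\}^N$ contains a vector of $\{\pm1\}^N$ other than the $\pm v_i$ with probability $4\binom k3(3/4)^N+O((7/10)^N)$. In particular,
\begin{equation}\label{Odl}
\varpi(k,1)\ll\eta_N:=N^3(3/4)^N\qquad(k\le9N/10).
\end{equation}
We shall also use two elementary facts. First, a subspace of dimension $j$ contains at most $2^j$ vectors of $\{\pm1\}^N$, so $v_1,\dots,v_k$ are dependent with probability at most $2^{k-N}$. Second, if $v_1,\dots,v_k$ are fixed and linearly independent, then the variables $v_i\cdot\theta$ are independent and uniform on $\T$.

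For a measurable set $W\subset\T$ we define the random set
$$\mc H(W):=\{v\in V:v\cdot\theta\in W\}.$$

\begin{lem}\label{VOID}
If $\mu:=2^{N-1}|W|\le N/6$, then
$$\PP\big(\mc H(W)=\emptyset\big)=e^{-\mu}+O(\eta_Ne^\mu).$$
\end{lem}

\begin{proof}
Put $R:=\lfloor9N/10\rfloor$. Let $X_k$ be the number of linearly independent $k$-element subsets of $\mc H(W)$. Let $X_k^*$ be the number of those whose span contains another element of $V$. We claim that
\begin{equation}\label{sieve}
\Big|\mathbf 1_{\mc H(W)=\emptyset}-\sum_{k=0}^R(-1)^kX_k\Big|\le X_R+\sum_{k=0}^RX_k^*.
\end{equation}
This is clear if $\mc H(W)$ is empty. Otherwise, fix $h\in\mc H(W)$, and match each independent subset of size at most $R$ that contains $h$ with the subset obtained by deleting $h$. Matched subsets cancel in the alternating sum. An unmatched subset does not contain $h$, and either it has size $R$ or its span contains $h$. This proves \eqref{sieve}.

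By \eqref{Odl} and the two facts above, for $k\le R$ we have
$$\E X_k=\frac{\mu^k}{k!}\big(1+O(2^{k-N})\big),\qquad\E X_k^*=\frac{\mu^k}{k!}\varpi(k,1)\ll\frac{\mu^k}{k!}\eta_N.$$
Taking expectations in \eqref{sieve}, we obtain
$$\PP\big(\mc H(W)=\emptyset\big)=e^{-\mu}+O\Big(\frac{\mu^R}{R!}+2^{-N}e^{2\mu}+\eta_Ne^\mu\Big).$$
Finally, $\mu^R/R!\le(e\mu/R)^R\le0.51^R\ll\eta_N$, and $2^{-N}e^\mu\le0.6^N\ll\eta_N$.
\end{proof}

Let $\ell\le N^{-7}$, and put
$$I_\alpha:=[\alpha,\alpha+\ell),\qquad W_\alpha:=(I_\alpha-B)\cup(B-I_\alpha).$$
A vector $v\in V$ belongs to $\mc H(W_\alpha)$ exactly when one of the points $\beta\pm v\cdot\theta$ lies in $I_\alpha$. Hence $Z(I_\alpha)\ge|\mc H(W_\alpha)|$, and $Z(I_\alpha)=0$ if and only if $\mc H(W_\alpha)$ is empty. We always have $|W_\alpha|\le2b\ell$.

Call the pair $(\alpha,\alpha')$ \emph{good} if the $4b$ intervals $\pm(I_\alpha-\beta)$ and $\pm(I_{\alpha'}-\beta)$, with $\beta\in B$, are pairwise disjoint. As $B$ is admissible, this can fail only if one of $2\alpha$, $2\alpha'$, $\alpha\pm\alpha'$ is within $O(\ell)$ of one of $O(b^2)$ fixed points. Therefore
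\begin{equation}\label{good}
\big|\{(\alpha,\alpha')\in\T^2\text{ not good}\}\big|\ll b^2\ell.
\end{equation}

Let $u_j$ be the measure of the set of $\alpha$ with $Z_j(\alpha)=0$.

\begin{lem}\label{CONC}
Let $N-4\le j\le N$, and suppose that $\lambda:=b2^j\ell\le0.101\log r$. With high probability, $\frac12e^{-\lambda}\le u_j\le2e^{-\lambda}$.
\end{lem}

\begin{proof}
Since $2\lambda\le j/6$, we may apply Lemma \ref{VOID}, with $j$ in place of $N$, to the sets $W_\alpha$ and $W_\alpha\cup W_{\alpha'}$. For the first set $\mu\le\lambda$. For the second set $\mu=2\lambda$ when the pair is good. Integrating and using \eqref{good}, we get
$$\E u_j\ge e^{-\lambda}-O(\eta_Ne^\lambda),\qquad\E u_j^2\le e^{-2\lambda}+O(\eta_Ne^{2\lambda}+b^2\ell).$$
Since $3/4<2^{-0.415}$, it follows that
$$\E(e^\lambda u_j-1)^2\ll\eta_Ne^{4\lambda}+b^2\ell e^{2\lambda}\le r^{-0.415+0.404+o(1)}+r^{-1+0.202+o(1)}=o(1).$$
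The lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MGAP}]
Take $j=N$ and $\ell=0.101(\log r)/r$ in Lemma \ref{CONC}. With high probability $u_N>0$, and so $G\ge\ell$.

For the upper bound, take $\ell=(1+\e)(\log r)/r$. Since $(1+\e)/16<0.101$, Lemma \ref{CONC} shows that $u_{N-4}\le2r^{-(1+\e)/16}$ with high probability. Applying \eqref{square} to the indicator function of $\{Z_j=0\}$, we see that the expectation of $u_{j+1}$ given $\theta_1,\dots,\theta_j$ is $u_j^2$. Thus $u_{j+1}\le Nu_j^2$ with probability at least $1-1/N$. Using this four times, we find that with high probability
$$u_N\le2^{16}N^{15}r^{-1-\e}<1/r.$$
Since $u_N\ge G-\ell$, this gives $rG\le(1+\e)\log r+1$.
\end{proof}

\section{Crowded arcs: Proof of Proposition \ref{MCLUSTER}}

We start with a lemma on linear forms, from which we deduce the required bound for $\varpi(k,d)$.

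\begin{lem}\label{FORMS}
Let $\delta>0$, and let $X\subset\{\pm1\}^k$ have density at least $1/2+\delta$. Apart from the forms $\pm y_i$, at most $3^{18/\delta^2}$ real linear forms in $y_1,\dots,y_k$ take only the values $\pm1$ on $X$.
\end{lem}

\begin{proof}
Let $f(y)=\sum_ic_iy_i$ be such a form, and let $y$ be uniform on $\{\pm1\}^k$. For each $i$, the set $X$ contains two points that differ only in the $i$th coordinate. Hence $c_i\in\{0,\pm1\}$. The number $m$ of non-zero coefficients is then odd and at least $3$. Moreover $m\le7$, because $\PP(f(y)=\pm1)\le252/512<1/2$ when $m\ge9$.

Suppose that $c_i\ne0$, and put $g:=f-c_iy_i$. On $X$ the equation $f^2=1$ reads $c_iy_ig=-g^2/2$. The form $g$ takes even values, and it vanishes with probability at most $1/2$. Therefore
$$\sum_{j\ne i}c_ic_j\,\E(\mathbf 1_Xy_iy_j)=-\tfrac12\E(\mathbf 1_Xg^2)\le-2\delta.$$
At most six terms on the left are non-zero, so $|\E(\mathbf 1_Xy_iy_j)|\ge\delta/3$ for some $j\ne i$. By Bessel's inequality, at most $9/\delta^2$ pairs $\{i,j\}$ have this property. Thus all our forms are supported on one set of at most $18/\delta^2$ indices, which proves the lemma.
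\end{proof}

\begin{lem}\label{SPAN}
For every $\e>0$ there is an integer $d_0$ such that, for large $N$ and all $k\le2N/\log N$,
$$\varpi(k,d_0)\le2^{-(1-\e/2)N}.$$
\end{lem}

\begin{proof}
Fix a small $\delta>0$ and an integer $d_0>3^{18/\delta^2}$. Changing signs does not affect the span, so we may take $v_1,\dots,v_k$ to be the rows of a uniformly random $k\times N$ sign matrix. Suppose that they are independent, and that their span contains distinct vectors $w_1,\dots,w_{d_0}\in V$ different from all the $\pm v_i$. Write $w_h=f_h(v_1,\dots,v_k)$. The linear forms $f_h$ are distinct, and none of them is $\pm y_i$.

Some $k$ columns form an invertible submatrix, and there are $\binom Nk$ choices for their positions. Condition on this submatrix. Each $f_h$ is determined by the entries of $w_h$ in these positions, so there are at most $2^{kd_0}$ possible systems of forms. For a given system, each of the other $N-k$ columns must lie in the set where every $f_h$ equals $\pm1$. By Lemma \ref{FORMS} this set has density less than $1/2+\delta$. Hence
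$$\varpi(k,d_0)\le\binom Nk2^{kd_0}(1/2+\delta)^{N-k}=(1/2+\delta+o(1))^N,$$
which suffices if $\delta$ is small in terms of $\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MCLUSTER}]
For the upper bound, define $s$ by $e^s=\log r/\log\log r$. By \eqref{Psi} we have $\E\Psi(s,(\lambda+1)/r)=o(\log r)$. Since $s\sim\log\log r$, the upper bound follows from \eqref{up} and Markov's inequality.

For the lower bound, put
$$\mu:=\frac1{\log N},\qquad\ell:=\frac\mu r,\qquad t:=\left\lfloor(1-\e)\frac{\log r}{\log\log r}\right\rfloor,\qquad p:=\frac{\mu^t}{t!}.$$
Then $\mu\le\lambda$ and $t\le N/\log N$, and Stirling's formula gives $p=2^{-(1-\e+o(1))N}$. Let $A_\alpha$ be the event that $\mc H(W_\alpha)$ consists of exactly $t$ vectors, and that these are linearly independent. This event implies $Z(I_\alpha)\ge t$. It is therefore enough to show that $X:=\int_\T\mathbf 1_{A_\alpha}\,d\alpha$ is positive with high probability.

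The union bound gives $\PP(A_\alpha)\le p$ for every $\alpha$. Suppose that $|W_\alpha|=2b\ell=\mu/|V|$, which holds outside a set of $\alpha$ of measure $o(1)$. By \eqref{Odl}, there are $(1+o(1))|V|^t/t!$ independent $t$-element sets $J\subset V$ whose span contains no other element of $V$. Given that such a set $J$ is contained in $\mc H(W_\alpha)$, every other $v\in V$ lies in $\mc H(W_\alpha)$ with probability $|W_\alpha|$. Hence $\mc H(W_\alpha)=J$ with probability at least $|W_\alpha|^t(1-\mu)$. Summing over $J$ and integrating over $\alpha$, we obtain
\begin{equation}\label{first}
\E X=(1+o(1))p.
\end{equation}

We turn to the second moment. By \eqref{good}, the pairs that are not good contribute $O(b^2\ell p)=o(p^2)$ to $\E X^2$. Let $(\alpha,\alpha')$ be good, and suppose that both $A_\alpha$ and $A_{\alpha'}$ occur. The sets $J=\mc H(W_\alpha)$ and $J'=\mc H(W_{\alpha'})$ are disjoint. Choose a maximal $J''\subset J'$ such that $J\cup J''$ is independent, and write $|J''|=t-d$. The span of $J\cup J''$ then contains $d$ other elements of $V$. A union bound over $d$, $J$ and $J''$ gives
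$$\PP(A_\alpha\cap A_{\alpha'})\le p\sum_{d=0}^t\frac{\mu^{t-d}}{(t-d)!}\,\varpi(2t-d,d).$$
The term $d=0$ contributes at most $p^2$. With $d_0$ as in Lemma \ref{SPAN}, the terms $1\le d<d_0$ contribute
$$\ll_\e p^2(t/\mu)^{d_0}\eta_N=o(p^2),$$
by \eqref{Odl}. By Lemma \ref{SPAN}, the remaining terms contribute at most
$$pe^\mu2^{-(1-\e/2)N}=o(p^2).$$
Thus $\E X^2\le(1+o(1))p^2$. Together with \eqref{first}, this gives $\PP(X>0)\ge(\E X)^2/\E X^2=1-o(1)$.
\end{proof}

\section{Proofs of Proposition \ref{COUPLING} and Theorems \ref{EQUI}--\ref{CLUSTER}}

We use Hecke's theorem on the angles of Gaussian primes, with the error term of Kubilius \cite{Ku}. There is an absolute constant $c>0$ such that, uniformly for $0\le t\le1/2$,
\begin{equation}\label{Kub}
\#\{p\le X:p\equiv1\bmod4,\ \theta_p\le t\}=t\int_2^X\frac{du}{\log u}+O\big(Xe^{-c\sqrt{\log X}}\big).
\end{equation}
We call the primes $p\equiv1\bmod4$ \emph{split}. Put $L:=\log\log x$ and $y:=\exp(L^4)$. For $n\in\mc S(x)$, let $a(n)\in\mc S$ be obtained from $n$ by removing all its split prime factors larger than $y$.

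\begin{lem}\label{SEP}
For all but $O(|\mc S(x)|/L)$ integers $n\in\mc S(x)$, distinct points of $\mc P(a(n))$ are at distance at least $L^{-6}$.
\end{lem}

\begin{proof}
If $d$ is a product of split primes, then exactly $|\mc S(x/d)|$ elements of $\mc S(x)$ are divisible by $d$. By Landau's theorem this is $\ll|\mc S(x)|/d$ for $d\le\sqrt x$, and it is at most $x/d$ for all $d$. Let $a_1(n)$ be the largest divisor of $n$ composed of split primes up to $y$. Then
$$\sum_{n\in\mc S(x)}\log a_1(n)=\sum_{\substack{p\le y\\ p\text{ split}}}\sum_{j\ge1}|\mc S(x/p^j)|\log p\ll|\mc S(x)|\log y+y\sqrt x\ll|\mc S(x)|L^4.$$
So we may assume that $a_1(n)\le\exp(L^5)$.

Suppose that $z$ and $z'$ have norm $a(n)$, and that their angles are distinct and closer than $L^{-6}$. After dividing by their greatest common divisor, $z$ and $z'$ become associates of $w$ and $\overline w$, where $w$ and $\overline w$ are coprime non-units. Then $|w|^2$ divides $a_1(n)$, and $\vartheta(z)-\vartheta(z')=2\vartheta(w)$. Thus $\arg w$ is within $L^{-6}$ of a multiple of $\pi/4$. It is not equal to such a multiple, since $w$ and $\overline w$ are not associates.

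Hence $w$ lies within $L^{-6}|w|$ of one of the axes or diagonals, but not on it. The lattice points off such a line lie on parallel lines, at distances that are positive multiples of $1$ or of $1/\sqrt2$. Therefore there are $O(L^{-6}R^2)$ possible $w$ with $|w|\le R$, for every $R\ge1$. Summing over dyadic ranges of $|w|^2\le\exp(L^5)$, we find that the number of such $n$ is
$$\ll|\mc S(x)|\sum_w|w|^{-2}\ll|\mc S(x)|L^{-6}L^5,$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{COUPLING}]
Put $\delta:=1/\log x$, and cut $(y,\infty)$ into the intervals $(y(1+\delta)^h,y(1+\delta)^{h+1}]$ with $h\ge0$. The number of $n\le x$ having two prime factors in the same interval, counted with multiplicity, is at most
$$x\sum_{y<p\le x}\frac1p\Big(\delta+\frac1y\Big)\ll\frac{xL}{\log x}=o(|\mc S(x)|).$$
We discard these integers. Every other $n\in\mc S(x)$ has the form $ap_1\cdots p_N$, where $a=a(n)$ and the $p_j$ are split primes from distinct intervals. The \emph{class} of $n$ is obtained by fixing $a$ and letting each $p_j$ run over the split primes of its interval. With $B:=\mc P(a)$, we have $r(n)=b2^N$ throughout the class.

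By \eqref{normal} and Lemma \ref{SEP}, we lose $o(|\mc S(x)|)$ integers by keeping only the classes for which $r=(\log x)^{\frac12\log2+o(1)}$ and $B$ is $L^{-6}$-separated. For these classes $b\le L^6$, so $N=(\frac12+o(1))L$ and $B$ is $N$-admissible. Finally, we discard the classes that are not contained in $[1,x]$. All their elements exceed $x(1+\delta)^{-L}$, so this removes $O(xL/\log x)$ further elements of $\mc S(x)$.

Let $n$ be uniform in one of the remaining classes. The primes $p_1,\dots,p_N$ are then independent. Apply \eqref{Kub} at both endpoints of the interval containing $p_j$. Since $\sqrt{\log y}=L^2$, we find that for large $x$,
$$\sup_{0\le t\le1/2}\big|\PP(\theta_{p_j}\le t)-2t\big|\le(\log x)^{-10}.$$
The quantile coupling now provides independent variables $\phi_j$, uniform on $[0,1/2]$, with $|\phi_j-\theta_{p_j}|\le(\log x)^{-10}$. Multiplying the $\phi_j$ by independent random signs produces a uniform $\theta\in\T^N$. These signs only permute the points \eqref{model}. By \eqref{structure}, we obtain $\mc P(n)$ by moving each of these points by at most $N(\log x)^{-10}\le r^{-2}$.
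\end{proof}

\begin{proof}[Proof of Theorems \ref{EQUI}, \ref{GAP}, \ref{SCALES} and \ref{CLUSTER}]
Our estimates for the model are uniform in $B$. By Proposition \ref{COUPLING}, it is therefore enough to check that they survive when every point is moved by at most $r^{-2}$. Under such a perturbation, the number of points of either configuration in an arc $I$ lies between the numbers of points of the other in the two arcs obtained by shortening and lengthening $I$ by $r^{-2}$ at each end. Here the shortened arc may be empty, and the lengthened arc may be all of $\T$.

For Theorem \ref{EQUI}, we ignore the integers $n\le\sqrt x$ and apply Proposition \ref{MEQUI} with $\xi=\frac13\inf_{n>\sqrt x}\xi(n)$. This gives \eqref{equi}. The last assertion of the theorem follows from \eqref{equi} with $\e=1/4$ and with $\xi(n)^{1/8}$ in place of $\xi(n)$.

Since $|G(n)-G|\le2r^{-2}$, Theorem \ref{GAP} follows from Proposition \ref{MGAP}.

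Next, both $D(n;\ell)$ and $D(\ell)$ are at least $1$, and doubling $\ell$ at most doubles them. Hence they are within a factor $3$ of each other for $\ell\ge1/r$. Proposition \ref{MSCALES} thus gives Theorem \ref{SCALES} for each fixed $\gamma$. Uniformity follows by using a fine finite grid of values of $\gamma$, because $D(n;r^{-\gamma})$ is monotone in $\gamma$ and $\Phi$ is continuous.

Finally, Theorem \ref{CLUSTER} follows from Proposition \ref{MCLUSTER}, applied with $\lambda/2$ and with $2\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{De} B. Derrida, \emph{Random-energy model: an exactly solvable model of disordered systems}, Phys. Rev. B 24 (1981), 2613--2626.

\bibitem{EH78} P. Erd\H{o}s and R. R. Hall, \emph{Some new results in probabilistic group theory}, Comment. Math. Helv. 53 (1978), 448--457.

\bibitem{EH} P. Erd\H{o}s and R. R. Hall, \emph{On the angular distribution of Gaussian integers with fixed norm}, Discrete Math. 200 (1999), 87--94.

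\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. 14 (1965), 127--138.

\bibitem{GHSZ} V. Guruswami, J. H{\aa}stad, M. Sudan and D. Zuckerman, \emph{Combinatorial bounds for list decoding}, IEEE Trans. Inform. Theory 48 (2002), 1021--1034.

\bibitem{JKZ} M. Jaber, V. M. Kumar and D. Zuckerman, \emph{Linear hashing is optimal}, Proceedings of the 57th ACM Symposium on Theory of Computing, 2025.

\bibitem{KK} I. K\'atai and I. K\"ornyei, \emph{On the distribution of lattice points on circles}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 19 (1976), 87--91.

\bibitem{Ku} J. Kubilius, \emph{The distribution of Gaussian primes in sectors and contours}, Leningrad. Gos. Univ. U\v{c}. Zap. Ser. Mat. Nauk 137 (1950), 40--52.

\bibitem{KL} P. Kurlberg and S. Lester, \emph{Poisson spacing statistics for lattice points on circles}, arXiv:2112.08522.

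\bibitem{La} E. Landau, \emph{\"Uber die Einteilung der positiven ganzen Zahlen in vier Klassen nach der Mindestzahl der zu ihrer additiven Zusammensetzung erforderlichen Quadrate}, Arch. Math. Phys. 13 (1908), 305--312.

\bibitem{MT} J. Ma and Q. Tang, \emph{An Erd\H{o}s problem on random subset sums in finite abelian groups}, arXiv:2602.05768.

\bibitem{Od} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{Sc} W. M. Schmidt, \emph{Masstheorie in der Geometrie der Zahlen}, Acta Math. 102 (1959), 159--224.

\end{thebibliography}

\end{document}
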